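\documentclass[a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\title[Averaging and local eventual positivity]{A short proof of Mui's theorem on locally eventually positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\dist}{dist}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

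\begin{abstract}
Mui proved that a strongly locally eventually positive semigroup on a Banach lattice has trivial peripheral point spectrum if its rescaled orbits are relatively weakly compact. We give a short proof in which the Jacobs--de Leeuw--Glicksberg decomposition is replaced by the Ces\`aro means of a single operator. The semigroup need not be real. An example shows that bounded orbits do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of main results}
A basic principle of Perron--Frobenius theory is that strict positivity rules out undamped oscillations. Mui~\cite{Mui} showed that this principle survives when orbits become strictly positive only locally, after a time that depends on the region and on the initial value. The purpose of this note is to give a simpler proof of his main result~\cite[Theorem~1.1]{Mui}. The positivity notions in the statement are recalled in Definition~\ref{def:LEP}.

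\begin{theorem}[Mui]
\label{thm:main}
Let $A$ generate a $C_0$-semigroup $(e^{tA})_{t\ge0}$ on a complex Banach lattice $E$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $(e^{tA})_{t\ge0}$ is locally eventually positive and has relatively compact orbits. Then $\dist(e^{tA}f,E_+)\to0$ as $t\to\infty$ for every $f\in E_+$.
\item Suppose that $(e^{tA})_{t\ge0}$ is strongly locally eventually positive, that $s(A)>-\infty$, and that $(e^{t(A-s(A))})_{t\ge0}$ has relatively weakly compact orbits. Then
\[
\sigma_p(A)\cap(s(A)+i\RR)\subseteq\{s(A)\}.
\]
\end{enumerate}
\end{theorem}

The two parts are Theorems~3.4 and~3.10 of~\cite{Mui}, except that the latter also assumes that the semigroup is real.\footnote{Numbering refers to the arXiv version. In its introduction, (i) is printed with $f\in E$. Theorem~3.4 there has $f\in E_+$, a restriction that is needed even for the identity semigroup.} Part (i) is elementary, and the substance of the theorem lies in (ii).

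Our proof of (ii) runs as follows. Let $s(A)=0$. An eigenvector for $i\beta\ne0$ has period $p=2\pi/|\beta|$, and averaging the powers of $e^{pA}$ gives a positive projection $P$ that fixes it. Every real vector $x$ fixed by $P$ satisfies
\[
P(Px^+\wedge Px^-)=0,
\]
and strong positivity then forces $x\ge0$ or $x\le0$. But the real and imaginary parts of the eigenvector change sign after half a period, so they must vanish. The only tool needed is the mean ergodic theorem, which involves no order structure and whose short proof we include.

\subsection*{Organisation of the article}
The introduction ends with notation and a comparison with earlier work. Section~\ref{sec:example} shows that weak compactness in (ii) cannot be relaxed to boundedness. Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:main} and is independent of Section~\ref{sec:example}.

\subsection*{Notations and terminology}
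We write $s(A)$ for the spectral bound of $A$, $\sigma_p(A)$ for its set of eigenvalues, and $\rg$ for the range of an operator. A complex Banach lattice $E=E_\RR+iE_\RR$ has a closed positive cone $E_+$. An operator is \emph{real} if it preserves $E_\RR$ and \emph{positive} if it preserves $E_+$. The decomposition $x=x^+-x^-$ shows that positive operators are real.

A vector $u\ge0$ is \emph{quasi-interior} if the ideal $E_u=\{g\in E:|g|\le cu\text{ for some }c>0\}$ is dense in $E$. In that case
\begin{equation}
\label{eq:qi}
v\wedge mu\longrightarrow v\quad\text{as }m\to\infty,\qquad\text{for every }v\in E_+,
\end{equation}
because $0\le v-v\wedge mu=(v-mu)^+\le|v-g|$ whenever $|g|\le mu$.

\subsection*{Earlier work on local eventual positivity}
Gazzola and Grunau~\cite{GG} observed local eventual positivity for the biharmonic heat equation, and Arora~\cite{Ar22} began its abstract theory. The only earlier proof of Theorem~\ref{thm:main}(ii) known to us is Mui's, which adapts a strategy of Gl\"uck~\cite[Theorem~6.3.2]{Gl}. It takes the weak operator closure of the semigroup and applies Jacobs--de Leeuw--Glicksberg theory: the minimal ideal of this closure is a group, whose unit projects onto the closed span of the peripheral eigenvectors. That span is made into a Banach lattice with new lattice operations. The semigroup is shown to act on it by lattice isomorphisms, which carry a disjoint pair of vectors to a time at which strong positivity applies. The proof ends with a cyclicity theorem for positive semigroups. The same decomposition underlies the related results in~\cite{AG21,GW}.

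We need none of this machinery. The saving comes from treating one eigenvalue at a time: a periodic vector returns exactly to itself, so strong positivity applies directly to that vector. Two ideas are retained from~\cite{Mui}. Positivity of a limit operator is checked locally first, as in~\cite[Lemma~3.11]{Mui}, and a relation $P(u\wedge v)=0$ is played off against a quasi-interior point.

Other ingredients also have precedents. Showing that a fixed space is totally ordered is a classical device for irreducible positive semigroups; see~\cite[Lemma~2.2]{Ge}. There a strictly positive invariant functional shows that $x^\pm$ are fixed along with $x$. We use $Px^\pm$ instead. These are the positive and negative parts of $x$ in the lattice $\rg P$ of~\cite[Proposition~III.11.5]{Sch}, although we do not need that result. For globally eventually positive semigroups, the mean ergodic projection of the whole semigroup is studied in~\cite[Section~4]{AG24}, and sampling at multiples of a period appears in the ultrapower construction of~\cite[Section~3]{Ar24}.

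\section{An explicit example}
\label{sec:example}

The following variant of~\cite[Example~2.1]{Mui} adds a rotating term to the perturbed translation semigroup constructed there.

\begin{example}
There is a bounded real $C_0$-semigroup $(T_t)_{t\ge0}$ on $L^1(\RR)$ whose generator has the eigenvalue $i$, and such that for each $n\in\NN$ and each non-zero $f\ge0$ we have $T_tf>0$ almost everywhere on $[-n,n]$ for all large $t$. Its generator therefore has spectral bound $0$, and it is strongly locally eventually positive with respect to the operators $Q_nf=\mathbf{1}_{[-n,n]}f$.

Let $g$ be the convolution of the standard Gaussian density with $\frac1{2\pi}\mathbf{1}_{[0,2\pi]}$. Then $g$ is continuous, strictly positive and vanishes at infinity, and $\int_\RR e^{ijx}g(x)\,dx=\delta_{j0}$ for $j\in\ZZ$. Put
\[
g_j(x)=e^{ijx}g(x),\qquad \varphi_j(f)=\int_\RR e^{-ijy}f(y)\,dy,\qquad (S_tf)(x)=f(x+t),
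\]
and define
\[
K_tf=3\varphi_0(f)g_0+e^{it}\varphi_1(f)g_1+e^{-it}\varphi_{-1}(f)g_{-1},
\qquad T_t=K_t+S_t(I-K_0).
\]
Since $\varphi_j(S_sf)=e^{ijs}\varphi_j(f)$ and $\varphi_j(g_k)=\delta_{jk}$, we have $K_tS_s=K_{t+s}$ and $K_tK_s=K_{t+s}K_0$. Hence $K_tT_s=K_{t+s}$, and
\[
T_tT_s=K_{t+s}+S_t(T_s-K_s)=T_{t+s}.
\]
Also $T_0=I$, and $t\mapsto T_t$ is bounded and strongly continuous. From $K_tg_1=e^{it}g_1$ we get $T_tg_1=e^{it}g_1$, so $i$ is an eigenvalue of the generator. Finally, the formula
\[
(K_tf)(x)=g(x)\int_\RR\bigl(3+2\cos(x+t-y)\bigr)f(y)\,dy
\]
shows that $T_t$ is real and that, for $f\ge0$,
\[
(T_tf)(x)\ge\|f\|_1\bigl(g(x)-5g(x+t)\bigr)\quad\text{for almost every }x.
\]
If $f\ne0$, the right-hand side is strictly positive on $[-n,n]$ for all large $t$.
\end{example}

\section{General results on locally eventually positive semigroups}
\label{sec:general}

\subsection{Local eventual and asymptotic positivity}
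Throughout this section, $(e^{tA})_{t\ge0}$ is a $C_0$-semigroup on a complex Banach lattice $E$, and $(Q_n)_{n\in\NN}$ is an increasing sequence of positive operators on $E$ with $Q_n\to I$ strongly. Since $E_+$ is closed, $0\le Q_n\le I$. Let $F_n$ be the closed sublattice generated by $Q_nE$. The following notions are those of~\cite[Definition~3.1]{Mui}.

\begin{definition}
\label{def:LEP}
The semigroup is \emph{locally eventually positive} if, given $n\in\NN$ and $f\in E_+\setminus\{0\}$, we have $Q_ne^{tA}f\ge0$ for all sufficiently large $t$. It is \emph{strongly locally eventually positive} if, for all such $n$ and $f$, the vector $Q_ne^{tA}f$ is a quasi-interior point of $F_n$ for all sufficiently large $t$. In both cases the threshold for $t$ may depend on $n$ and $f$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that the assertion fails for some $f\in E_+$. By compactness, there are times $t_k\to\infty$ such that $e^{t_kA}f$ converges to a vector $g\notin E_+$. But $Q_ng=\lim_kQ_ne^{t_kA}f\ge0$ for every $n$, so $g=\lim_nQ_ng\ge0$, a contradiction.
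\end{proof}

\subsection{The mean ergodic theorem}
The next result is due to Yosida and Kakutani; see~\cite[Section~2.1]{Kr}. We recall the standard proof. It uses Krein's theorem that the closed convex hull of a weakly compact subset of a Banach space is weakly compact~\cite[Theorem~V.6.4]{DS}.

\begin{proposition}
\label{prop:ergodic}
Let $S$ be a bounded operator on a Banach space such that every orbit $\{S^jf:j\ge0\}$ is relatively weakly compact. Then the means $M_k=\frac1k\sum_{j=0}^{k-1}S^j$ converge strongly to a projection onto $\ker(I-S)$.
\end{proposition}

\begin{proof}
The powers of $S$ are bounded by the uniform boundedness principle. Thus $(I-S)M_k=M_k(I-S)=(I-S^k)/k\to0$ in norm, and $M_k\to0$ strongly on $Y=\overline{\rg(I-S)}$. Given $f$, Krein's theorem provides a weak cluster point $g$ of $(M_kf)$, and $(I-S)g=0$. Each $f-M_kf$ lies in the weakly closed space $Y$, hence so does $f-g$. Therefore $M_kf=g+M_k(f-g)\to g$. If $Sf=f$, then $g=f$.
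\end{proof}

We call the limit the \emph{mean ergodic projection} of $S$.

\subsection{Local eventual strong positivity}
Part (ii) of Theorem~\ref{thm:main} rests on three observations about vectors of a given period.

\begin{lemma}
\label{lem:periodic}
Let $(e^{tA})_{t\ge0}$ be strongly locally eventually positive with relatively weakly compact orbits. Fix $p>0$, and let $P$ be the mean ergodic projection of $e^{pA}$.
\begin{enumerate}[\upshape(a)]
\item The operator $e^{tA}P$ is positive for every $t\ge0$. In particular, $P$ is positive.
\item Every non-zero positive vector $u\in\rg P$ is quasi-interior in $E$.
\item Every real vector $x\in\rg P$ satisfies $x\ge0$ or $x\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $f\ge0$ and $n\in\NN$, the vectors $Q_ne^{(t+jp)A}f$ are positive for all but finitely many $j$. Finitely many terms do not affect a Ces\`aro limit, so
\[
Q_ne^{tA}Pf=\lim_{k\to\infty}\frac1k\sum_{j=0}^{k-1}Q_ne^{(t+jp)A}f\ge0.
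\]
Now let $n\to\infty$.

(b) We have $Q_nu=Q_ne^{jpA}u$ for every $j$. Taking $j$ large shows that $Q_nu$ is quasi-interior in $F_n$. As $Q_nu\le u$, it follows that $Q_nE\subseteq F_n\subseteq\overline{E_u}$. Letting $n\to\infty$ gives $E=\overline{E_u}$.

(c) The vectors $u=Px^+$ and $v=Px^-$ are positive, and $u-v=Px=x$. If $u=0$, then $x\le0$. Otherwise $u$ is quasi-interior by (b). Since $u\wedge v=u-(u-v)^+=u-x^+$, we have
\[
P(u\wedge v)=Pu-Px^+=0.
\]
For $m\in\NN$, the inequalities $0\le v\wedge mu\le m(u\wedge v)$ now give $P(v\wedge mu)=0$. By~\eqref{eq:qi}, $v=Pv=0$, and so $x=u\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Rescaling multiplies each $e^{tA}$ by a positive number and thus preserves strong local eventual positivity. We may therefore assume that $s(A)=0$.

Let $Az=i\beta z$ with $\beta\in\RR\setminus\{0\}$, so that $e^{tA}z=e^{i\beta t}z$. Apply Lemma~\ref{lem:periodic} with $p=2\pi/|\beta|$, and put $U=e^{(p/2)A}P$. Then $Pz=z$ and $Uz=-z$. By (a), both $P$ and $U$ are positive, hence real. So if $x$ is the real or the imaginary part of $z$, then
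\[
Px=x\qquad\text{and}\qquad Ux=-x.
\]
By (c) we may assume that $x\ge0$, replacing $x$ by $-x$ if necessary. Then $-x=Ux\ge0$, so $x=0$. Thus $z=0$, and $i\beta$ is not an eigenvalue.
\end{proof}

Mui's proof also shows that the peripheral eigenvectors span a space of dimension at most one. This too follows from the lemma.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}(ii), the space $\ker(s(A)-A)$ is either zero or spanned by a quasi-interior point of $E$.
\end{corollary}

\begin{proof}
Assume that $s(A)=0$ and take $p=1$ in Lemma~\ref{lem:periodic}, so that $\ker A\subseteq\rg P$. Since $P$ is real, $\rg P$ is the complexification of $V=E_\RR\cap\rg P$. If $V\ne\{0\}$, then by (c) the cones $E_+$ and $-E_+$ split $V\setminus\{0\}$ into two disjoint, non-empty, relatively closed sets. Hence $V\setminus\{0\}$ is disconnected, so $\dim V=1$. By (b) and (c), $V$ is spanned by a quasi-interior point.
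\end{proof}

\begin{remark}
Weak compactness was used only to obtain $P$. To exclude a given eigenvalue $s(A)+i\beta$ with $\beta\ne0$ for a strongly locally eventually positive semigroup, it is therefore enough that the Ces\`aro means of the single operator $e^{(2\pi/|\beta|)(A-s(A))}$ converge strongly.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar22}
S.~Arora, \emph{Locally eventually positive operator semigroups}, J. Operator Theory \textbf{88} (2022), 205--244.

\bibitem{Ar24}
S.~Arora, \emph{Eventually positive semigroups: spectral and asymptotic analysis}, arXiv:2405.16371.

\bibitem{AG21}
S.~Arora and J.~Gl\"uck, \emph{Spectrum and convergence of eventually positive operator semigroups}, Semigroup Forum \textbf{103} (2021), 791--811.

\bibitem{AG24}
S.~Arora and J.~Gl\"uck, \emph{Irreducibility of eventually positive semigroups}, arXiv:2307.04627.

\bibitem{DS}
N.~Dunford and J.~T.~Schwartz, \emph{Linear Operators. Part I: General Theory}, Interscience, New York, 1958.

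\bibitem{GG}
F.~Gazzola and H.-Ch.~Grunau, \emph{Eventual local positivity for a biharmonic heat equation in $\RR^n$}, Discrete Contin. Dyn. Syst. Ser. S \textbf{1} (2008), 83--87.

\bibitem{Ge}
M.~Gerlach, \emph{On the peripheral point spectrum and the asymptotic behavior of irreducible semigroups of Harris operators}, arXiv:1201.3531.

\bibitem{Gl}
J.~Gl\"uck, \emph{Invariant sets and long time behaviour of operator semigroups}, PhD thesis, Universit\"at Ulm, 2016.

\bibitem{GW}
J.~Gl\"uck and M.~R.~Weber, \emph{Almost interior points in ordered Banach spaces and the long-term behaviour of strongly positive operator semigroups}, arXiv:1901.03306.

\bibitem{Kr}
U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{Mui}
J.~Mui, \emph{Spectral properties of locally eventually positive operator semigroups}, Semigroup Forum \textbf{106} (2023), 460--480; arXiv:2210.06135.

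\bibitem{Sch}
H.~H.~Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, New York--Heidelberg, 1974.

\end{thebibliography}

\end{document}
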